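\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\kb}{\overline k}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\Gm}{\mathbf G_m}

\begin{document}

\title[Fields and the Jordan property]{Fields over which the groups of birational self-maps are Jordan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
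For every $d$, we determine the fields $k$ of characteristic zero over which all $d$-dimensional varieties have Jordan groups of birational self-maps. The criterion involves only the rational torsion points of Abelian varieties over $k$ and the degrees of the cyclotomic extensions of $k$. As an application, we show that the least dimension in which the Jordan property fails takes each of the values $2,3,\ldots,\infty$ on algebraic extensions of $\QQ$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A group is called \emph{Jordan} if its finite subgroups contain normal Abelian subgroups of uniformly bounded index \cite{Po11}. Let $X$ be a variety over a field $k$ of characteristic zero, and let $\Bir_k(X)$ be its group of birational self-maps. By the work of Prokhorov and Shramov \cite{PS14}, \cite{PS16} and Birkar \cite{Bi21}, this group is Jordan if $X$ is rationally connected or is not uniruled. On the other hand, Zarhin \cite{Za14} used theta groups to show that, for $k=\kb$, the group $\Bir_k(A\times\mathbf P^1)$ is not Jordan for any nonzero Abelian variety $A$. Guld \cite{Gu20} proved that the failure is never worse than nilpotency of class two.

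The answer depends on the ground field. If $k$ is finitely generated over $\QQ$, the finite subgroups of $\Bir_k(X)$ have bounded orders for every $X$ \cite{PS14}, \cite{Bi21}. If $k=\kb$, there are non-Jordan groups already for surfaces. The following question is posed, for $d\geqslant3$, in the concluding remarks of \cite{JG26}.

\begin{question}
Fix $d$. For which fields $k$ of characteristic zero is $\Bir_k(X)$ Jordan for every $d$-dimensional variety $X$ over $k$? Is there an arithmetic criterion?
\end{question}

\subsection{}
In Section \ref{crit} we answer this question for all $d$ (Theorem \ref{main}). To an Abelian variety $A$ over $k$ we attach the set $\Theta(A)$ of all values taken on $k$-rational torsion points by the commutator pairings of line bundles on $A_{\kb}$. This set consists of roots of unity. We prove that a $d$-dimensional variety $X$ with non-Jordan $\Bir_k(X)$ exists if and only if, for some $A$, the set $\Theta(A)$ contains elements of arbitrarily large prime power orders $p^m$ with
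\[
\dim(A)+\varphi\big([k(\zeta_p):k]\big)\leqslant d,
\]
where $\varphi$ is Euler's function. We also obtain a necessary condition for an individual group $\Bir_k(X)$ to be non-Jordan (Theorem \ref{nec}).

\subsection{}
Section \ref{appl} contains applications. All groups $\Bir_k(X)$ are Jordan if $k$ is a $p$-adic field or the maximal cyclotomic extension of a number field (Corollary \ref{all}). For every $g\geqslant1$, there is an algebraic extension of $\QQ$ over which the Jordan property holds in all dimensions $\leqslant g$ and fails in dimension $g+1$ (Theorem \ref{every}). So no finite set of dimensions suffices to test the property.

\subsection{}
The examples proving one half of the criterion are Zarhin's theta groups, with $\Gm$ replaced by a torus that need not be split. The other half uses Guld's theorem and the approach of Prokhorov and Shramov through the minimal model program. Its main step is Lemma \ref{descent}, which turns a commutator in $\Bir_k(X)$ into a commutator in a theta group without any control over the singular fibers of the maximal rationally connected fibration. The use of Euler characteristics in that lemma is modeled on the familiar way of bounding the index of a variety, see \cite{ELW15}.

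\subsection{Notations and conventions}\

The field $k$ has characteristic zero, $\kb$ is its algebraic closure, and $\Gamma:=\Gal(\kb/k)$.

Varieties are geometrically integral, and $\overline X:=X_{\kb}$. Rational connectedness and uniruledness are understood geometrically.

$\zeta_n$ is a primitive $n$th root of unity, and $\mu_n$ is the group it generates. For a prime $p$, we put
\[
c_k(p):=\varphi\big([k(\zeta_p):k]\big).
\]
If $k$ is algebraically closed in a field $K$, then $c_K(p)=c_k(p)$.

A group is Jordan as soon as its finite subgroups have Abelian subgroups of bounded index, since one can pass to the intersection of the conjugates.

In a nilpotent group of class $\leqslant2$, the commutator $[g,h]$ is multiplicative in each argument.

\section{The criterion}\label{crit}

\subsection{Terminology}\label{term}
Let $A$ be an Abelian variety over $\kb$ and let $L$ be a line bundle on it. Let $K(L)$ be the group of points $a\in A(\kb)$ with $t_a^*L\cong L$, where $t_a$ is the translation by $a$. The lifts of these translations to $L$ form the \emph{theta group} of $L$, a central extension of $K(L)$ by $\kb^\times$. Its commutator is an alternating pairing
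\[
e^L\colon K(L)\times K(L)\to\kb^\times .
\]
We use the following facts from \cite[\S23]{Mu70}. Both $K(L)$ and $e^L$ depend only on the class of $L$ in the N\'eron--Severi group $\NS(A)$. The pairing is multiplicative in $L$ wherever this makes sense. For a homomorphism $\psi\colon A'\to A$ and points $a,b\in\psi^{-1}(K(L))$, we have $a,b\in K(\psi^*L)$ and
\begin{equation}\label{funct}
e^{\psi^*L}(a,b)=e^L(\psi(a),\psi(b)).
\end{equation}
If $L$ is ample, the restriction of $e^{nL}$ to $A[n]$ is the Weil pairing of the polarization $L$. Other conventions may replace $e^L$ by its inverse, which does not affect anything below.

\begin{definition}
For an Abelian variety $A$ over $k$, put
\[
\Theta(A):=\{e^L(a,b)\mid L\in\NS(\overline A),\ a,b\in A(k)_{\rm tors}\cap K(L)\}.
\]
Let $\rho(A)$ be the least integer $r$ such that $\Theta(A)$ contains elements of arbitrarily large prime power orders $p^m$ with $c_k(p)\leqslant r$. The prime $p$ is allowed to vary. If there is no such $r$, put $\rho(A):=\infty$.
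\end{definition}

Note that $\rho(A)\geqslant1$, and that $\Theta(A)$ is closed under taking powers. For $\sigma\in\Gamma$ and $a,b\in A(k)\cap K(L)$, we have $\sigma(e^L(a,b))=e^{\sigma L}(a,b)$. Since $\NS(\overline A)$ is finitely generated, it follows that
\begin{equation}\label{finite}
\text{$\Theta(A)$ lies in a finite extension of $k$.}
\end{equation}
Hence $\rho(A)<\infty$ if and only if $\Theta(A)$ is infinite.

\begin{definition}
Let $j(k)$ be the least dimension of a variety $X$ over $k$ such that $\Bir_k(X)$ is not Jordan. If there is no such $X$, put $j(k):=\infty$.
\end{definition}

The group $\Bir_k(X)$ embeds in $\Bir_k(X\times\mathbf P^1)$. Therefore all $d$-dimensional varieties over $k$ have Jordan groups of birational self-maps if and only if $d<j(k)$.

\subsection{Formulation of the results}

\begin{theorem}\label{main}
For every field $k$ of characteristic zero,
\[
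j(k)=\min_A\big(\dim(A)+\rho(A)\big),
\]
where $A$ runs over the Abelian varieties over $k$.
\end{theorem}

The two inequalities that make up Theorem \ref{main} follow at once from the next two statements.

\begin{theorem}\label{suf}
Let $A$ be an Abelian variety over $k$ with $\rho(A)<\infty$. Then there is a torus $T$ over $k$ such that $\dim(T)\leqslant\rho(A)$ and $\Bir_k(A\times T)$ is not Jordan.
\end{theorem}

\begin{theorem}\label{nec}
Let $X$ be a variety over $k$, and let $Z$ be the base of its maximal rationally connected fibration. If $\Bir_k(X)$ is not Jordan, then the Albanese variety $\Alb(Z)$ contains an Abelian subvariety $A$ over $k$ such that
\[
\dim(A)\leqslant\dim(Z),\qquad \rho(A)\leqslant\dim(X)-\dim(Z).
\]
\end{theorem}

Theorem \ref{suf} is proved in Subsection \ref{psuf}, and Theorem \ref{nec} in Subsection \ref{pnec}.

\subsection{Auxiliary statements: tori}
The first part of the next lemma is well known, cf.\ \cite{Se09}, \cite{DI09}. A nontrivial torus is called \emph{simple} if its rational character module is an irreducible Galois module.

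\begin{lemma}\label{tori}
Let $T$ be a torus over $k$.
\begin{enumerate}[\rm(a)]
\item If $T(k)$ contains an element of prime order $p$, then $c_k(p)\leqslant\dim(T)$.
\item Let $T$ be simple. There is a constant such that, if $T(k)$ contains an element whose order $p^m$ exceeds it, then $c_k(p)=\dim(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the character lattice of $T$, let $l$ be the splitting field, and let $G:=\Gal(l/k)\subset{\rm GL}(M)$. Evaluation at a $k$-point of order $q$ is a $\Gamma$-equivariant surjection
\begin{equation}\label{ev}
M\to\mu_q.
\end{equation}
In particular, $\zeta_q\in l$.

(a) Put $t:=[k(\zeta_p):k]$. Some $\sigma\in G$ acts on $\mu_p$ by an element $u\in\mathbf F_p^\times$ of order $t$. By \eqref{ev}, $u$ is a root modulo $p$ of the characteristic polynomial of $\sigma$ on $M$. Thus $u$ is a root of a cyclotomic polynomial $\Phi_n$ with $\varphi(n)\leqslant\dim(T)$. Then $t$ divides $n$, and so $\varphi(t)\leqslant\varphi(n)$.

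(b) Let $q=p^m>|G|$. The subgroup $G_1:=\Gal(l/k(\zeta_q))$ is normal in $G$. If $G_1\ne1$, then $M^{G_1}=0$ by irreducibility. The element $\sum_{\sigma\in G_1}\sigma$ then annihilates $M$, while it acts on $\mu_q$ as multiplication by $|G_1|<q$. This contradicts \eqref{ev}. Hence $l=k(\zeta_q)$.

So $G$ is Abelian and has a faithful irreducible representation over $\QQ$. Therefore $G$ is cyclic and $\dim(T)=\varphi(|G|)$. The ratio $|G|/[k(\zeta_p):k]$ is a power of $p$, which proves the claim for $p>|G|$.

For each of the finitely many primes $p\leqslant|G|$, we may assume that $T(k)$ has elements of unbounded $p$-power order, since otherwise we can enlarge the constant. Then $l$ is generated over $k$ by all $p$-power roots of unity, and $G$ is a finite subgroup of $\ZZ_p^\times$. For odd $p$, it injects into $\mathbf F_p^\times$, so $|G|=[k(\zeta_p):k]$. For $p=2$, we have $|G|\leqslant2$ and $\varphi(|G|)=1=c_k(2)$.
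\end{proof}

\subsection{Proof of Theorem \ref{suf}}\label{psuf}
Choose divisors on $\overline A$ whose classes generate $\NS(\overline A)$, and a finite extension $k'/k$ over which they are all defined. Then every class in $\NS(\overline A)$ is represented by a divisor defined over $k'$.

Let $\mathcal B$ be the group of birational self-maps of $A_{k'}\times\Gm$ of the form
\begin{equation}\label{maps}
(x,y)\mapsto(x+a,\,f(x)y),\qquad a\in A(k),\ f\in k'(A)^\times .
\end{equation}
We regard $k'^\times$ as the central subgroup of $\mathcal B$ given by $a=0$ and constant $f$.

\smallskip
{\it Step} 1. \emph{For every $\zeta\in\Theta(A)$, there are elements $g,h\in\mathcal B$ of finite order with $[g,h]=\zeta^{\pm8}$.}

Write $\zeta=e^L(a,b)$. Choose a divisor $D_0$ over $k'$ in the class $L$, and put $D:=D_0+[-1]^*D_0$. This divisor is symmetric and has class $2L$.

The maps \eqref{maps} with ${\rm div}(f)=t_a^*D-D$ form a subgroup $\mathcal G$ of $\mathcal B$. It is a subgroup of the theta group of $D$. A divisor over $k'$ that is principal over $\kb$ is principal over $k'$, so $\mathcal G$ contains elements $z_a,z_b$ lying over $a,b$. As $D$ is symmetric, the involution $\iota(x,y):=(-x,y)$ normalizes $\mathcal G$. It also centralizes $k'^\times$.

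As in Mumford's treatment of symmetric line bundles, put
\[
g:=z_a\,\iota z_a^{-1}\iota,\qquad h:=z_b\,\iota z_b^{-1}\iota .
\]
Then $g$ lies over $2a$, and $\iota g\iota=g^{-1}$. If $na=0$, then $g^n$ is a constant, which is both centralized and inverted by $\iota$. Hence $g^{2n}=1$. In the same way, $h$ has finite order. Finally,
\[
[g,h]=e^{2L}(2a,2b)^{\pm1}=\zeta^{\pm8}.
\]
The group $\langle g,h\rangle$ is finite, being nilpotent and generated by two elements of finite order.

\smallskip
{\it Step} 2. \emph{The choice of $T$.}

Let $R$ be the Weil restriction of $\Gm$ from $k'$ to $k$. Then $R(k)=k'^\times$ and $R(k(A))=k'(A)^\times$. Fix an isogeny from $R$ onto a product of simple tori over $k$.

By the definition of $\rho(A)$, there is a sequence $\xi_n\in\Theta(A)$ whose orders are powers of primes $p_n$ with $c_k(p_n)\leqslant\rho(A)$ and tend to infinity. By Step 1, $\xi_n^8\in R(k)$. The isogeny has finite kernel. So, after passing to a subsequence, there are a simple factor $T$ and a homomorphism $\nu\colon R\to T$ such that the orders of $\nu(\xi_n^8)\in T(k)$ tend to infinity. By Lemma \ref{tori}(b), for large $n$ we have
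\[
\dim(T)=c_k(p_n)\leqslant\rho(A).
\]

\smallskip
{\it Step} 3. The homomorphism $\nu\colon k'(A)^\times\to T(k(A))$ commutes with the translations by $A(k)$. Replacing $f$ by $\nu(f)$ in \eqref{maps}, we therefore obtain a homomorphism $\mathcal B\to\Bir_k(A\times T)$.

By Steps 1 and 2, its image contains finite groups $\langle g_n,h_n\rangle$ in which $[g_n,h_n]$ is central and has order tending to infinity. An Abelian subgroup of index $\leqslant J$ in such a group contains $g_n^{J!}$ and $h_n^{J!}$. Its existence forces the order of $[g_n,h_n]$ to divide $(J!)^2$, which is impossible for large $n$. Thus $\Bir_k(A\times T)$ is not Jordan. \qed

\subsection{Auxiliary statements: rationally connected varieties}
The proof of the first lemma follows the scheme of \cite{PS14}, \cite{PS16}. It uses two known results, valid over any field $K$ of characteristic zero.

\begin{enumerate}[\rm(I)]
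\item (\cite{BCHM10}; see \cite{Pr21} for the equivariant version over a nonclosed field.) Let a finite group act birationally on a rationally connected variety of positive dimension over $K$. Then there is a projective model with terminal singularities on which the action is regular, and which has an equivariant fibration onto a variety of smaller dimension whose generic fiber is a Fano variety with terminal singularities.
\item (\cite{Bi21}.) Fano varieties of a given dimension with terminal singularities form a bounded family.
\end{enumerate}

By (II), such Fano varieties $\Phi$ of dimension $\leqslant r$ are embedded by a fixed multiple of the anticanonical class as subvarieties of bounded degree in projective spaces of bounded dimension. The group $\Aut(\Phi)$ is the stabilizer of $\Phi$ in the projective linear group. These stabilizers form a family of finite type. Hence there is a constant $m_r$ such that $\Aut(\Phi)$ is a linear algebraic group with at most $m_r$ geometric components.

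\begin{lemma}\label{cyclo}
For every $r\geqslant0$, there is a constant $n_r$ with the following property. Let $V$ be a rationally connected variety of dimension $\leqslant r$ over a field $K$ of characteristic zero. If $\Bir_K(V)$ contains an element of prime power order $p^m>n_r$, then $c_K(p)\leqslant r$.
\end{lemma}

\begin{proof}
Put $n_0:=1$ and $n_r:=m_rn_{r-1}$. We use induction on $r$; there is nothing to prove if $V$ is a point.

Let $C$ be the cyclic group generated by the given element. By (I), we may assume that there is a $C$-equivariant fibration $V\to B$ whose generic fiber $\Phi$ is a Fano variety with terminal singularities over $K':=K(B)$. The variety $B$ is rationally connected, and $\dim(B)<r$. If the image of $C$ in $\Bir_K(B)$ has order greater than $n_{r-1}$, the induction hypothesis applies.

Otherwise, the kernel of the action on $B$ has order greater than $m_r$ and acts faithfully on $\Phi$. So the identity component of $\Aut(\Phi)$ has a $K'$-point $s$ of order $p$. The element $s$ is semisimple. It therefore lies in the center of its connected centralizer, and hence in every maximal torus of the latter. One such torus is defined over $K'$ (see \cite[11.12, 18.2]{Bo91}). This torus acts faithfully on $\Phi$, so its dimension is at most $r$. Lemma \ref{tori}(a) gives $c_K(p)=c_{K'}(p)\leqslant r$.
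\end{proof}

\begin{lemma}\label{extend}
Let a finite group $P$ act on a regular integral Noetherian scheme $Y$ with function field $E$, and act semilinearly on a one-dimensional $E$-vector space $V$. Then $V$ is the generic stalk of a $P$-equivariant invertible sheaf on $Y$.
\end{lemma}

\begin{proof}
Take a nonzero $v\in V$. The subsheaf $\sum_{s\in P}\mathcal O_Y\,s(v)$ of the constant sheaf $V$ is coherent and $P$-stable. Its double dual is the required sheaf.
\end{proof}

\begin{lemma}\label{descent}
Let $K$ be a finitely generated extension of $\kb$, and let $F$ be the function field of an $r$-dimensional rationally connected variety over $K$. Let $P$ be a finite group of $\kb$-automorphisms of $F$ preserving $K$. Let $c\in P$ be a central element of order $q$ acting trivially on $K$. Put
\[
w_r:={\rm lcm}(1,2,\ldots,r+1).
\]
Then there is a one-dimensional $K$-vector space with a semilinear action of $P$ on which $c$ acts as multiplication by $\zeta_q^{w_r}$.
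\end{lemma}

\begin{proof}
Let $W$ be the set of integers $w$ such that $c$ acts by $\zeta_q^w$ on some one-dimensional $K$-space with a semilinear $P$-action. Taking tensor products and duals, we see that $W$ is a subgroup of $\ZZ$. We must show that $w_r\in W$.

Let $E\subset F$ be the fixed field of $c$; it is $P$-stable. By equivariant resolution of singularities, the extension $E/K$ comes from a $P$-equivariant morphism of smooth projective varieties over $\kb$. Let $Y$ be its generic fiber. This is a smooth projective $r$-dimensional variety over $K$, and $P$ acts on it semilinearly. It is dominated by a rationally connected variety, so it is rationally connected. Consequently,
\begin{equation}\label{chi}
\chi(Y,\mathcal O_Y)=1.
\end{equation}

By Kummer theory, the eigenspace $\{u\in F\mid c(u)=\zeta_qu\}$ is one-dimensional over $E$. It is $P$-stable because $c$ is central. By Lemma \ref{extend}, it extends to a $P$-equivariant invertible sheaf $\mathcal L$ on $Y$. The element $c$ acts trivially on $Y$, and by the scalar $\zeta_q$ on $\mathcal L$.

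For all $i$ and $m$, the finite-dimensional $K$-space $H^i(Y,\mathcal L^m)$ thus carries a semilinear $P$-action, with $c$ acting by the scalar $\zeta_q^m$. Its top exterior power shows that $m\dim_KH^i(Y,\mathcal L^m)\in W$. Therefore $m\,Q(m)\in W$, where $Q(m):=\chi(Y,\mathcal L^m)$. In particular,
\begin{equation}\label{inW}
w_r\,Q(m)\in W\quad\text{for } m=1,\ldots,r+1.
\end{equation}
The function $Q$ is a polynomial of degree $\leqslant r$, so its $(r+1)$st difference vanishes. Together with \eqref{chi}, this gives
\[
\sum_{m=1}^{r+1}(-1)^{m-1}\binom{r+1}{m}Q(m)=Q(0)=1.
\]
Multiplying by $w_r$ and using \eqref{inW}, we obtain $w_r\in W$.
\end{proof}

\subsection{Auxiliary statements: varieties that are not uniruled}
Part (a) of the next lemma is contained in the argument by which Prokhorov and Shramov prove the Jordan property for such varieties \cite{PS14}. We recall that argument because we also need to keep track of the Galois action.

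\begin{lemma}\label{base}
Let $Z$ be a variety over $k$ that is not uniruled. There is an Abelian variety $A_0$ over $\kb$, possibly zero, that acts faithfully on a smooth projective model $\widetilde Z$ of $\overline Z$ and has the following properties.
\begin{enumerate}[\rm(a)]
\item The indices $[H:H\cap A_0(\kb)]$ are bounded as $H$ runs over the finite subgroups of $\Bir_{\kb}(\overline Z)$.
\item There are an Abelian subvariety $A\subset\Alb(Z)$ over $k$ with $\dim(A)\leqslant\dim(Z)$ and an isogeny $\pi\colon A_0\to\overline A$ that maps $A_0(\kb)\cap\Bir_k(Z)$ into $A(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[\S4]{PS14}, the variety $\overline Z$ has a projective $\QQ$-factorial terminal model $Z'$ (a quasi-minimal model) all of whose birational self-maps are isomorphisms in codimension one. So $\Bir_{\kb}(\overline Z)$ acts on the lattice $\Lambda$ of Weil divisors on $Z'$ modulo numerical equivalence. Let $N$ be the kernel of this action.

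An element of $N$ is an isomorphism in codimension one that takes an ample divisor to an ample divisor. Hence it is an automorphism. The automorphisms of $Z'$ preserving an ample numerical class form an algebraic group with finitely many components. Let $A_0$ be its identity component. Then $A_0(\kb)$ is a subgroup of finite index in $N$. Since $Z'$ is not uniruled, $A_0$ has no nontrivial connected affine subgroups. By Chevalley's theorem, it is an Abelian variety. Let $\widetilde Z$ be an $A_0$-equivariant resolution of $Z'$.

(a) This follows from the finiteness of $N/A_0(\kb)$ and from Minkowski's bound on the orders of finite subgroups of ${\rm GL}(\Lambda)$.

(b) The group $A_0(\kb)$ has no proper subgroups of finite index. Every subgroup of $\Bir_{\kb}(\overline Z)$ with this property lies in $N$, because ${\rm GL}(\Lambda)$ is residually finite. It then lies in $A_0(\kb)$. So $A_0(\kb)$ is a characteristic subgroup of $\Bir_{\kb}(\overline Z)$, and in particular it is $\Gamma$-stable.

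The group $\Bir_{\kb}(\overline Z)$ acts on the Albanese torsor of $Z$ compatibly with $\Gamma$, and $A_0$ acts on it by translations. This gives a homomorphism $\pi\colon A_0\to\Alb(\overline Z)$ that is $\Gamma$-equivariant on $\kb$-points. Its kernel is finite by the Nishi--Matsumura theorem (see \cite{Br10}). Its image is $\Gamma$-stable, so it equals $\overline A$ for an Abelian subvariety $A$ over $k$. Elements defined over $k$ are mapped into $A(k)$. Finally, the image of $\widetilde Z$ in the Albanese torsor is stable under the translations by $\overline A$, whence $\dim(A)\leqslant\dim(Z)$.
\end{proof}

\subsection{Proof of Theorem \ref{nec}}\label{pnec}
The maximal rationally connected fibration $X\dashrightarrow Z$ is defined over $k$ and is preserved by all birational self-maps \cite[IV.5]{Ko96}. Its base is not uniruled \cite{GHS03}. Put $r:=\dim(X)-\dim(Z)$. For $g\in\Bir_k(X)$, denote by $\bar g$ the induced element of $\Bir_k(Z)$. Let $A_0$, $\widetilde Z$, $A$, $\pi$ be given by Lemma \ref{base}.

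\smallskip
{\it Step} 1. \emph{For arbitrarily large prime powers $q$, there is a finite subgroup $P=\langle g,h\rangle$ of $\Bir_k(X)$ such that $\bar g,\bar h\in A_0(\kb)$ and $c:=[g,h]$ is central in $P$ and has order $q$.}

By Guld's theorems \cite{Gu19}, \cite{Gu20}, there are constants $s$ and $J$, depending on $X$, such that every finite subgroup $G$ of $\Bir_k(X)$ is generated by $s$ elements and contains a nilpotent subgroup of class $\leqslant2$ and index $\leqslant J$. By Lemma \ref{base}(a), $G$ then contains a subgroup $G_1$ of bounded index that has class $\leqslant2$ and is mapped into $A_0(\kb)$.

Suppose that the orders of the commutators in all these groups $G_1$ divide a fixed integer $n$. Then the quotient of $G_1$ by its center is Abelian, is annihilated by $n$, and has $s$ generators. Its order is at most $n^s$. Hence $\Bir_k(X)$ is Jordan, contrary to the assumption.

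So the orders of the commutators $[g,h]$ are unbounded, and therefore so are the prime powers dividing them. Replacing $g$ by a suitable power of itself proves the claim.

\smallskip
{\it Step} 2. Write $q=p^m$. Since $A_0$ is commutative, $c$ acts trivially on $Z$. So $c$ is a birational self-map of order $q$ of the generic fiber of $X\dashrightarrow Z$. This fiber is an $r$-dimensional rationally connected variety over $k(Z)$. If $q>n_r$, Lemma \ref{cyclo} yields
\begin{equation}\label{cp}
c_k(p)=c_{k(Z)}(p)\leqslant r.
\end{equation}

\smallskip
{\it Step} 3. The group $P$ acts on $\widetilde Z$ through $A_0(\kb)$. Apply Lemma \ref{descent} to $F=\kb(X)$ and $K=\kb(Z)$, and then Lemma \ref{extend} to $\widetilde Z$. We get a $P$-equivariant line bundle on $\widetilde Z$ on which $c$ acts by the scalar $\zeta_q^{w_r}$.

Let $L$ be its pullback under an orbit map $A_0\to\widetilde Z$, $x\mapsto x\cdot z$. This map is $P$-equivariant if $P$ acts on $A_0$ by translations. Thus $g$ and $h$ define lifts to $L$ of the translations by $\bar g$ and $\bar h$, and the commutator of these lifts is given by the action of $c$. This means that
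\begin{equation}\label{pair}
\bar g,\bar h\in K(L)\quad\text{and}\quad e^L(\bar g,\bar h)=\zeta_q^{\pm w_r}.
\end{equation}

\smallskip
{\it Step} 4. Let $\delta$ be the degree of $\pi$, and let $\psi\colon\overline A\to A_0$ be the isogeny such that $\psi\circ\pi$ is multiplication by $\delta$. By Lemma \ref{base}(b), the points $a:=\pi(\bar g)$ and $b:=\pi(\bar h)$ lie in $A(k)_{\rm tors}$. By \eqref{funct} and \eqref{pair}, they lie in $K(\psi^*L)$, and
\[
e^{\psi^*L}(a,b)=e^L(\delta\bar g,\delta\bar h)=\zeta_q^{\pm w_r\delta^2}.
\]
So $\Theta(A)$ contains an element whose order is a power of $p$ and is at least $q/(w_r\delta^2)$. The numbers $w_r$ and $\delta$ do not depend on $q$. In view of \eqref{cp}, this proves that $\rho(A)\leqslant r$. \qed

\begin{remark}
Theorem \ref{nec} shows that $\Bir_k(X)$ is Jordan whenever the Albanese variety of $X$, which coincides with that of $Z$, has only finitely many $k$-rational torsion points. The condition in Theorem \ref{nec} is only claimed to be necessary; we do not classify the individual varieties with non-Jordan $\Bir_k(X)$.
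\end{remark}

\section{Applications}\label{appl}

\subsection{Small dimensions}
Let $E$ be an elliptic curve over $k$. For a class $L$ of degree $n\neq0$, we have $K(L)=E[n]$, and $e^L$ is the Weil pairing up to inversion. For $n=0$ the pairing is trivial. If $e^L(a,b)$ has order $q$, then the group generated by $a$ and $b$ contains $(\ZZ/q)^2$, that is, $E[q]$. Conversely, $E[q]\subset E(k)$ implies $\zeta_q\in\Theta(E)\cap k$.

Hence $\rho(E)=1$ if $E[n]\subset E(k)$ for infinitely many $n$, and $\rho(E)=\infty$ otherwise. Also, $c_k(p)=1$ if and only if $[k(\zeta_p):k]\leqslant2$. Theorem \ref{main} now gives the following statement. No novelty is claimed for its part (a); the question in the Introduction begins with part (b).

\begin{corollary}\label{small}\
\begin{enumerate}[\rm(a)]
\item A surface over $k$ with a non-Jordan group of birational self-maps exists if and only if some elliptic curve $E$ over $k$ satisfies $E[n]\subset E(k)$ for infinitely many $n$.
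\item A threefold over $k$ with a non-Jordan group of birational self-maps exists if and only if either the condition in {\rm(a)} holds, or there is an Abelian surface $A$ over $k$ such that $\Theta(A)$ contains elements of arbitrarily large prime power orders $p^m$ with $[k(\zeta_p):k]\leqslant2$.
\end{enumerate}
\end{corollary}

For example, $j(k)=3$ if $k$ is real closed. Indeed, the condition in (a) fails because $k$ contains only two roots of unity. Let $A$ be the Weil restriction of an elliptic curve $E$ over $\kb$. The projection $\overline A\to E$ identifies $A(k)$ with $E(\kb)$. By \eqref{funct}, $\Theta(A)$ then contains all roots of unity, so the condition in (b) holds.

\subsection{The Jordan property in all dimensions}
We use Ribet's theorem \cite{Ri81}: an Abelian variety over a number field $K$ has only finitely many torsion points over the field $K^{\rm cyc}$ obtained by adjoining all roots of unity to $K$.

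\begin{corollary}\label{all}
The group $\Bir_k(X)$ is Jordan for every variety $X$ over $k$ if and only if $\Theta(A)$ is finite for every Abelian variety $A$ over $k$. This holds in each of the following cases:
\begin{enumerate}[\rm(a)]
\item every finite extension of $k$ contains only finitely many roots of unity, for instance if $k$ is a subfield of a finitely generated extension of $\QQ_p$;
\item $k=K^{\rm cyc}$ for a number field $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{main}, and (a) follows from \eqref{finite}. In case (b), the variety $A$ is defined over a number field $K_1$ with $K\subset K_1\subset k$, and $K_1^{\rm cyc}=k$. By Ribet's theorem, $A(k)_{\rm tors}$ is finite. Hence so is $\Theta(A)$.
\end{proof}

\subsection{The values of $j(k)$}
Theorem \ref{main} shows that $j(k)\geqslant2$, and Corollary \ref{all} gives fields with $j(k)=\infty$. Every intermediate value also occurs.

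\begin{theorem}\label{every}
For every $g\geqslant1$, there is an algebraic extension $k$ of $\QQ$ with $j(k)=g+1$.
\end{theorem}

\begin{proof}
Choose a prime $\ell$ and a $g$-dimensional Abelian variety $B$ over $\QQ$ whose $\ell$-adic Galois representation has open image in ${\rm GSp}_{2g}(\ZZ_\ell)$. Such varieties exist among hyperelliptic Jacobians, see \cite{LSTX19}. Put
\[
k:=\QQ(B[\ell^\infty]).
\]
The Weil pairings of a polarization of $B$ show that $\Theta(B)$ contains elements of unbounded $\ell$-power order and that $\zeta_\ell\in k$. So $\rho(B)=1$ and $j(k)\leqslant g+1$.

By Theorem \ref{main}, it remains to prove that $\Theta(A)$ is finite for every Abelian variety $A$ over $k$ with $\dim(A)<g$. Suppose that $\Theta(A)$ is infinite.

By \eqref{finite}, $\Theta(A)\subset kK'$ for a number field $K'$. Enlarging $K'$, we may assume that $\Gal(kK'/K')$ is a pro-$\ell$ group. The field $kK'$ is ramified over $\QQ$ at only finitely many primes, so it contains $\zeta_p$ for only finitely many $p$. For $p\neq\ell$, it contains only finitely many $p$-power roots of unity, because an open subgroup of $\ZZ_p^\times$ has no infinite pro-$\ell$ quotient. Therefore $\Theta(A)$ contains elements of unbounded $\ell$-power order.

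It follows that $A(k)[\ell^\infty]$ is infinite. Hence the subspace $U$ of $\Gamma$-invariants in the rational Tate module $V_\ell(A)$ is nonzero.

The variety $A$ is defined over a number field $K\subset k$. The space $U$ is a continuous representation of $\Gal(k/K)$ of dimension less than $2g$. Let $K_\infty\subset k$ be generated over $K$ by the $\ell$-power roots of unity. Then $\Gal(k/K_\infty)$ is an open subgroup of ${\rm Sp}_{2g}(\ZZ_\ell)$. The Lie algebra $\mathfrak{sp}_{2g}$ has no nontrivial representation of dimension less than $2g$. So an open subgroup of $\Gal(k/K_\infty)$ acts trivially on $U$.

Thus $A$ has infinitely many torsion points over a finite extension of $K_\infty$. Such an extension lies in $K_1^{\rm cyc}$ for some number field $K_1\supset K$. This contradicts Ribet's theorem.
\end{proof}

\end{document}
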